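\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\pf}[1]{\medskip\noindent\textit{#1.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\1}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\area}{area}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{df}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\title{Optimal bounds on the range of\\ strongly directed submartingales}
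\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an adapted, uniformly elliptic process in $\R^d$, $d\geq 2$, with
bounded jumps, and suppose that the projection of its drift on a fixed plane
stays in a fixed cone of opening less than~$\pi$. Menshikov and Popov proved
that $X$ visits at least $n^{\frac12+\delta}$ sites by time~$n$, for some
$\delta>0$, and asked whether every exponent below~$1$ is admissible. We show
that it is, and that the smallest possible order of the range is
$n(\ln\ln n)^{d-2}/\ln n$. For every $m$ up to a small multiple of this
quantity, the probability of visiting at most~$m$ sites is at most
$C\exp(-c\frac nm\ln^{d-2}(m\wedge\frac nm))$, which is optimal up to the
constants. We also find the order at which this estimate, and the bound on the
local time, degenerate when the cone opens to a half-plane.
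\\[.3cm]\textbf{Keywords:} strongly directed submartingale, range,
occupation measure, large deviations, Lyapunov function
\\[.3cm]\textbf{AMS subject classifications:} 60G42, 60F10, 60J55
\end{abstract}

\section{Introduction and results}
\label{s_intro}

Let $X=(X_n,n\geq0)$ be a process in $\R^d$, $d\geq2$, adapted to a filtration
$(\F_n,n\geq0)$. Its possible values are called \emph{sites}; they need not
form a lattice, and no Markov property is assumed. We are interested in
processes whose jumps are bounded and nondegenerate, and whose drift is
restricted in direction but not in size. For this class we answer two
questions:
\begin{itemize}
\item How slowly can the number of visited sites grow?
\item How likely is it that this number falls below a prescribed level?
\end{itemize}

For the simple random walk both answers are known. Its range has order
$n/\ln n$ in the plane and order~$n$ in higher dimensions~\cite{DE}; for the
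probability of an unusually small range see \cite{DV,LV}. Estimates that
require no homogeneity arose in the study of the excited random
walk~\cite{BW}. Menshikov, Popov, Ram\'\i rez and Vachkovskaia~\cite{MPRV}
showed that a uniformly elliptic martingale with bounded jumps visits at least
$n^{\frac12+\delta}$ sites, and Menshikov and Popov~\cite{MP} extended this to
strongly directed submartingales. We know of no later improvement of the
result of~\cite{MP}. There has been progress on particular self-interacting
walks: see~\cite{AHR} for a planar balanced excited walk, and~\cite{BP} for the
once-reinforced walk. Closest to the present work is the paper of
Qin~\cite{Qin}, who proves that the range of another planar balanced excited
walk is asymptotic to $\pi n/\ln n$. He treats the anisotropy of the steps as a
bounded Fourier multiplier, and so do we. In his setting, however, there is no
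drift, and the total anisotropy available at a site is bounded.

We now fix the notation. We write $\|\cdot\|$ for the Euclidean norm,
$\e_1,\ldots,\e_d$ for the standard basis, and $|\cdot|$ for the cardinality of
a set. Put
\[
 \xi_n=X_{n+1}-X_n,\qquad D_n=\IE(\xi_n\mid\F_n),
\]
\[
 \RR_n=\{X_0,\ldots,X_n\},\qquad L_n(x)=\sum_{k=0}^n\1{X_k=x}.
\]
Let $\LL\subset\R^d$ be a two-dimensional subspace, $\Proj$ the orthogonal
projection on~$\LL$, $\ell\in\LL$ a unit vector, and $u\in(0,1]$. The following
notions are those of~\cite{MP}.

\begin{df}
\label{d_terms}
Let $K\geq1$ and $r,h\in(0,1]$. The process $X$
\begin{itemize}
\item[(a)] has jumps bounded by $K$, if $\|\xi_n\|\leq K$ a.s.\ for every $n$;
\item[(b)] is uniformly elliptic, if $\IP[\xi_n\cdot v>r\mid\F_n]>h$ a.s.\ for
every~$n$ and every unit vector~$v$;
\item[(c)] is a $(u,\ell,\LL)$-strongly directed submartingale, if
$D_n\cdot\ell\geq u\|\Proj D_n\|$ a.s.\ for every~$n$.
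\end{itemize}
\end{df}

The statement that we improve is Theorem~1.4 of~\cite{MP}:

\begin{theo}[Menshikov and Popov]
\label{t_MP}
Under (a)--(c) there are $\gamma\in(0,\frac12)$ and $C_1,C_2,\delta>0$,
depending on $d,K,r,h,u$, such that for all $n$
\[
 \IP[L_n(X_0)>n^\gamma]\leq C_1e^{-C_2n^\delta},\qquad
 \IP[|\RR_n|<n^{1-\gamma}]\leq C_1ne^{-C_2n^\delta}.
\]
\end{theo}

Section~4 of~\cite{MP} asks whether the second bound holds for every
$\gamma>0$. Here is our main result.

\begin{theo}
\label{t_range}
Assume (a)--(c). There are $c,C>0$, depending only on $d,K,r,h$, such that
\begin{equation}
\label{eq_range}
 \IP[|\RR_n|\leq m]\leq
 C\exp\Big(-c\,\frac{un}{m}\,\ln^{d-2}\Big(m\wedge\frac nm\Big)\Big)
\end{equation}
whenever $n\geq3$ and $2\leq m\leq c\,n(\ln\ln n)^{d-2}/\ln n$. Moreover,
\begin{equation}
\label{eq_liminf}
 \liminf_{n\to\infty}\frac{|\RR_n|\ln n}{n(\ln\ln n)^{d-2}}\geq\frac c2
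 \qquad\text{a.s.}
\end{equation}
\end{theo}

In particular, for every $\gamma\in(0,1)$ and all large~$n$, the probability
that $|\RR_n|\leq n^{1-\gamma}$ is at most $Ce^{-cun^\gamma}$, so the question
has a positive answer. Theorem~\ref{t_range} is optimal in every dimension. For
fixed~$u$, a single process (Example~\ref{ex_slab}) attains the order
in~\eqref{eq_liminf}, and attains~\eqref{eq_range} for all admissible~$m$, up to
the values of the constants. The factor~$u$ in~\eqref{eq_range} cannot be
replaced by one of larger order as $u\to0$ (Example~\ref{ex_strip}).

As for the local time, it is shown in~\cite{MP} that $\gamma$ cannot be kept
away from~$\frac12$ uniformly in the parameters. We determine how the gap
depends on~$u$.

\begin{theo}
\label{t_local}
Assume (a)--(c). There are $c,C>0$, depending only on $K,r,h$, such that for
all $x\in\R^d$, $n\geq1$ and $\lambda>0$
\begin{equation}
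\label{eq_local}
 \IP\big[L_n(x)>\lambda n^{\frac12-cu}\big]\leq Ce^{-c\lambda}.
\end{equation}
\end{theo}

Example~\ref{ex_cone} shows that no exponent below $\frac12-\frac u2$ is
possible here. The proof of Theorem~\ref{t_local} uses an explicit Lyapunov
function; a proof of this kind was sought in Section~4 of~\cite{MP}.

Theorem~\ref{t_range} rests on a planar estimate. Tile $\LL$ by half-open unit
squares with a side parallel to~$\ell$, and call them \emph{cells}. Let
$\mathcal{G}_{n,k}$ be the event that some union of at most~$k$ cells contains
$\Proj X_j$ for at least $n/2$ of the indices $0\leq j<n$. Note that the cells
may be chosen after the trajectory is known.

\begin{theo}
\label{t_cells}
Assume (a)--(c). There are $c_0,c,C>0$, depending only on $K,r,h$, such that
$\IP[\mathcal{G}_{n,k}]\leq Ce^{-cun/k}$ for all $n\geq3$ and
$0<k\leq c_0n/\ln n$.
\end{theo}

To prove it, we observe that the smoothed occupation measure of a single
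trajectory solves an elliptic equation with two source terms, one produced by
the drift and the other by a martingale. The solution can concentrate on a
small set only if one of the sources is large. The drift term is controlled by
a one-dimensional argument: a submartingale cannot receive much drift in the
places where it stays long, because the drift carries it away.

The rest of the paper is arranged as follows. Section~\ref{s_strips} contains
the one-dimensional estimates, and Section~\ref{s_cells} the proof of
Theorem~\ref{t_cells}. Theorems~\ref{t_range} and~\ref{t_local} are proved in
Section~\ref{s_main}. Section~\ref{s_final} gives the examples and some
questions.

Throughout, we choose coordinates so that $\ell=\e_1$ and $\LL$ is spanned by
$\e_1,\e_2$. The process $\Proj X$ satisfies (a)--(c) in the plane with the same
parameters. Unless stated otherwise, $c,C$ are positive constants that depend
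only on $d,K,r,h$ (never on~$u$) and may change from line to line. Conditional
expectations given $\F_j$ are computed from a regular conditional law
of~$\xi_j$. Approximating by a countable set of directions, we get that a.s.
\begin{equation}
\label{eq_ell}
 \IP[\xi_j\cdot v\geq r\mid\F_j]\geq h\quad\text{for all unit vectors $v$
 simultaneously.}
\end{equation}
Nothing is assumed about $X_0$. Conditions (a)--(c) are preserved if we restart
the process at a stopping time~$\sigma$ and condition on an event
of~$\F_\sigma$, so each estimate also holds conditionally after~$\sigma$.

\section{Time spent in strips}
\label{s_strips}

Put $Z_j=X_j\cdot\e_1$, $\delta_j=D_j\cdot\e_1\in[0,K]$ and
$S_t=\sum_{j<t}\delta_j$. Then $Y_t=Z_t-Z_0-S_t$ is a martingale with jumps
bounded by~$2K$. For $s\leq t$ define
\begin{gather*}
 \Lambda_{s,t}(z)=\big|\{j\in[s,t):|Z_j-z|\leq1\}\big|,\qquad
 \Lambda^*_{s,t}=\sup_{z\in\R}\Lambda_{s,t}(z),\\
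 w(s,t)=\Lambda^*_{s,t}+\max_{s\leq j\leq t}|Y_j-Y_s|.
\end{gather*}
The quantity $w(s,t)$ is $\F_t$-measurable and nondecreasing in~$t$. It is
subadditive, that is, $w(s,t)\leq w(s,s')+w(s',t)$ for $s\leq s'\leq t$, and
$1\leq w(s,s+1)\leq3K$. The first lemma is a discrete relative of the
Barlow--Yor inequality~\cite{BY}; the use of subadditivity for such
inequalities goes back to Bass~\cite{Bass}.

\begin{lmm}
\label{l_w}
For all integers $T\geq1$ and all $y>0$,
$\IP[w(0,T)\geq y\sqrt T]\leq Ce^{-cy^2}$.
\end{lmm}

\pf{Proof} We first show that
\begin{equation}
\label{eq_Ew}
 \IE w(0,T)\leq C\sqrt T.
\end{equation}
By Doob's inequality, only $\Lambda^*_{0,T}$ has to be considered. Let
$b=K+2$, and let $J$ be the integer with $2^J\leq\sqrt T<2^{J+1}$. Let $f$
vanish on $(-\infty,-b]$, and let its derivative rise linearly from $0$ to~$1$
on $[-b,b]$, fall linearly to~$0$ on $[b,b+2^J]$, and vanish afterwards. Then
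$0\leq f\leq C\sqrt T$. Since $f'\geq0$ and $\delta_j\geq0$, Taylor's formula
and~\eqref{eq_ell} give
\[
 \IE\big(f(Z_{j+1}-z)-f(Z_j-z)\mid\F_j\big)\geq c\1{|Z_j-z|\leq2}-K^22^{-J}.
\]
Summing over $j$, we obtain for all $z$ and $s\leq T$
\begin{align}
 \IE\Big(\sum_{s\leq j<T}\1{|Z_j-z|\leq2}\Bigm|\F_s\Big)&\leq C\sqrt T,
 \label{eq_occ}\\
 \sum_{j<T}\1{|Z_j-z|\leq2}&\leq C\sqrt T+C|N(z)|,\label{eq_tanaka}
\end{align}
where $N(z)=\sum_{j<T}\big[f(Z_{j+1}-z)-\IE(f(Z_{j+1}-z)\mid\F_j)\big]$.

Put $N_i(z)=N(z+2^i)-N(z)$ for $0\leq i<J$, and $N_J=N$. The difference
$|f'(y-2^i)-f'(y)|$ is at most~$1$. It is at most $2^{i-J}$ if $[y-2^i,y]$
misses $[-b,b]$, and it vanishes if this interval misses $[-b,b+2^J]$. Hence,
for $0\leq i\leq J$, the square of the $j$th martingale increment in $N_i(z)$ is
at most $Cq_i(Z_j-z)$, where
\[
 q_i(y)=\1{|y|\leq4b2^i}+4^{i-J}\1{|y|\leq4b2^J}.
\]
We have $\sum_{z\in2^i\Z}q_i(y-z)\leq C$ for all~$y$, and \eqref{eq_occ} gives
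$\IE(\sum_{s\leq j<T}q_i(Z_j-z)\mid\F_s)\leq C2^i\sqrt T$. So, by Burkholder's
inequality,
\begin{align*}
 \sum_{z\in2^i\Z}\IE N_i(z)^4
 &\leq C\sum_{z\in2^i\Z}\IE\Big(\sum_{j<T}q_i(Z_j-z)\Big)^2\\
 &\leq C2^i\sqrt T\sum_{z\in2^i\Z}\IE\sum_{j<T}q_i(Z_j-z)\leq C2^iT^{3/2}.
\end{align*}
Joining an integer $z$ to $2^J\Z$ through the points
$2^i\lfloor2^{-i}z\rfloor$, we find that
\[
 \IE\sup_{z\in\Z}|N(z)|\leq\sum_{i=0}^J\IE\sup_{z\in2^i\Z}|N_i(z)|
 \leq C\sum_{i=0}^J2^{i/4}T^{3/8}\leq C\sqrt T.
\]
Together with~\eqref{eq_tanaka}, this proves~\eqref{eq_Ew}.

Next, let $\sigma_0=0$, and let $\sigma_{k+1}$ be the first~$t$ with
$w(\sigma_k,t)\geq C_1\sqrt T$. If $C_1$ is large, the conditional form
of~\eqref{eq_Ew} gives $\IP[\sigma_k\leq T]\leq2^{-k}$. On $\{\sigma_k>T\}$ we
have $w(0,T)\leq k(C_1\sqrt T+3K)$. Therefore there is $c_1>0$ such that
$\IE\exp(c_1w(0,T)/\sqrt T)\leq e$ for all~$T$.

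Finally, for an integer $1\leq k\leq T$, cover $[0,T]$ by $k$ consecutive
intervals of length $\lceil T/k\rceil\leq2T/k$, and apply the last bound
conditionally on each of them. By subadditivity,
\[
 \IP[w(0,T)\geq y\sqrt T]\leq\exp\big(k-c_1y\sqrt{k/2}\big).
\]
Since $w(0,T)\leq3KT$, we may assume that $y\leq3K\sqrt T$. Take
$k=\lfloor c_2y^2\rfloor$. If $c_2$ is small, then $k\leq T$ and the
probability is at most $e^{-k}$ (trivially so if $k=0$).
\qed

The next lemma says that the local time, integrated against the drift, is of
order at most~$n$. This holds whether $Z$ is diffusive, ballistic, or changes
its behaviour from place to place.

\begin{lmm}
\label{l_drift}
For every $n\geq1$ there is a random $1$-Lipschitz function
$g:\R\to[0,\infty)$ such that $\Lambda_{0,n}\leq12g$ and, for all $\lambda>0$,
\[
 \IP\Big[\sum_{j<n}\delta_jg(Z_j)\geq\lambda n\Big]\leq Ce^{-c\lambda}.
\]
\end{lmm}

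\pf{Proof} Define the stopping times $\tau_0=0$ and
\[
 \tau_{i+1}=n\wedge\min\{t>\tau_i:S_t-S_{\tau_i}\geq2w(\tau_i,t)\},
\]
with $\min\emptyset=\infty$. Below, $i$ runs over the indices with $\tau_i<n$.
Call $[\tau_i,\tau_{i+1})$ the $i$th block, and put $T_i=\tau_{i+1}-\tau_i$,
$w_i=w(\tau_i,\tau_{i+1})\geq1$ and $z_i=Z_{\tau_i}$. Then
\begin{equation}
\label{eq_block}
 S_{\tau_{i+1}}-S_{\tau_i}\leq2w_i+K\leq3Kw_i,\qquad
 |Z_j-z_i|\leq4Kw_i\ \text{ in the $i$th block.}
\end{equation}
For every block except possibly the last, $z_{i+1}-z_i\geq2w_i-w_i=w_i$. Hence
all the intervals $I_i=[z_i,z_i+w_i)$ are disjoint. Set
\[
 g(z)=\max_i\big(6Kw_i-|z-z_i|\big)^+.
\]

The $i$th block contributes at most $w_i$, the length of~$I_i$, to
$\Lambda_{0,n}(z)$. If it contributes at all, then $|z-z_i|\leq5Kw_i$, so that
$g(z)\geq Kw_i$ and $I_i\subset[z-6g(z),z+6g(z)]$. By disjointness,
$\Lambda_{0,n}(z)\leq12g(z)$.

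If $j$ is in the $i$th block and $y\in I_i$, then
$|Z_j-y|\leq5Kw_i\leq g(y)$, and so $g(Z_j)\leq2g(y)$. Using~\eqref{eq_block}
and disjointness again, we get
\[
 \sum_{j<n}\delta_jg(Z_j)\leq6K\sum_i\int_{I_i}g\leq6K\int_\R g\leq CW,
 \qquad\text{where } W=\sum_iw_i^2.
\]
It remains to show that $\IE(W/n)^k\leq C^kk!$ for all integers $k\geq2$.

Put $\sigma_{ij}=\tau_i+2^j-1$ and
$\zeta_{ij}=2^{-j/2}w(\sigma_{ij},\sigma_{ij}+2^j)$ for $j\geq0$, and let
\[
 U_i=\sum_{j:\,2^j\leq T_i}2^j\zeta_{ij}^{2k}.
\]
The event $\{2^j\leq T_i\}=\{\tau_{i+1}>\sigma_{ij}\}$ belongs to
$\F_{\sigma_{ij}}$, and $\IE(\zeta_{ij}^{2k}\mid\F_{\sigma_{ij}})\leq C^kk!$ by
Lemma~\ref{l_w}. As $\sum_iT_i=n$, it follows that $\IE\sum_iU_i\leq2nC^kk!$.
The intervals $[\sigma_{ij},\sigma_{ij}+2^j]$ with $2^j\leq T_i$ cover
$[\tau_i,\tau_{i+1}]$, so
\[
 w_i\leq\sum_{j:\,2^j\leq T_i}2^{j/2}(2^{-j}U_i)^{\frac1{2k}}
 \leq CU_i^{\frac1{2k}}T_i^{\frac12-\frac1{2k}},
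\]
with $C$ independent of $k\geq2$. H\"older's inequality now gives
$W\leq C(\sum_iU_i)^{1/k}n^{1-1/k}$, and the moment bound follows.
\qed

\section{Time spent in a union of cells}
\label{s_cells}

In this section $d=2$, which is enough for Theorem~\ref{t_cells}. We write
$\|\cdot\|_p$ for the norm of $L^p(\R^2)$, and $\nabla^2$ for the Hessian. If
$\B$ is a disc, $s\B$ denotes the concentric disc with $s$ times the radius.

We start with a deterministic statement. Without the source terms $B$ and~$M$,
its local part~\eqref{eq_disc} expresses the higher integrability of adjoint
solutions, as in Fabes and Stroock~\cite{FS}. We prove it by the classical
method of the Beurling transform (see~\cite{AIM}). The way in which the bound
on strips enters was suggested by Ledoux's proof of improved Sobolev
inequalities~\cite{Ledoux}.

\begin{lmm}
\label{l_pde}
Let $\kappa\in(0,\frac12]$ and $R,t>0$. Let $A$, $B$, $M$ be Schwartz functions
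on~$\R^2$ with values in the symmetric matrices, in~$\R^2$ and in~$\R$
respectively, such that
\begin{equation}
\label{eq_pde}
 \sum_{i,j=1}^2\partial_i\partial_jA_{ij}=\dv B+(R^{-2}-\Delta)M.
\end{equation}
Suppose that $\mu=\tr A$ is positive, $A\geq\kappa\mu I$, and
$\int\mu\leq\pi tR^2$. Suppose also that $\int\mu(z,y)\,dy\leq G(z)$ for
all~$z$, where $G$ is $\frac t{20}$-Lipschitz. Then, for every $\eps\in(0,1]$
and every Borel set~$E$ of area at most $\eps R^2$,
\[
 \int_E\mu\leq C\Big(\eps^{1/4}tR^2+\frac1t\int\|B(x)\|G(x_1)\,dx
 +R\|M\|_2\Big),
\]
where $C$ depends only on~$\kappa$.
\end{lmm}

\pf{Proof} Constants in this proof depend only on $\kappa$. Let $\mathcal S$ be
the Beurling transform, that is, the Fourier multiplier which takes
$\Delta v$ to $(\partial_1^2-\partial_2^2-2\mathrm{i}\partial_1\partial_2)v$.
Its symbol has modulus one, so it is an isometry of $L^2$, and it is bounded
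on~$L^4$ by the Calder\'on--Zygmund theorem~\cite{Stein}. By the Riesz--Thorin
theorem we can fix $p\in(2,4)$ with
$(1-2\kappa)\|\mathcal S\|_{L^p\to L^p}<1$. Let $q=p/(p-1)<2$.

We claim that, if $\B$ is a disc of radius $\vr\leq R$ and $F\subset5\B$ is a
Borel set, then, with $\alpha=(\area(F)/\vr^2)^{1/p}$,
\begin{equation}
\label{eq_disc}
 \int_F\mu\leq C\alpha\Big(\int_{10\B}\mu+\vr\int_{10\B}\|B\|
 +\vr^{2/p}\|M\|_{L^q(10\B)}\Big).
\end{equation}
Put $a=A/\mu$ and $\nu=a_{11}-a_{22}+2\mathrm{i}a_{12}$. Then $|\nu|$ is the
difference between the eigenvalues of~$a$, so $|\nu|\leq1-2\kappa$. By the
choice of~$p$, the equation
\[
 f+\mathrm{Re}(\nu\,\mathcal Sf)=2\cdot\mathbf 1_F
\]
has a real solution, given by a Neumann series, with
$\|f\|_p\leq C\alpha\vr^{2/p}$. Approximate $f$ in $L^p$ by smooth compactly
supported functions, take their logarithmic potentials, and subtract the
tangent planes at the centre of~$\B$. By Morrey's inequality ($p>2$), these
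functions converge locally in $W^{2,p}$ and in~$C^1$. The limit~$v_0$ satisfies
\[
 \tr(a\nabla^2v_0)=\tfrac12\big(f+\mathrm{Re}(\nu\,\mathcal Sf)\big)
 =\mathbf 1_F,\qquad\|\nabla^2v_0\|_p\leq C\alpha\vr^{2/p},
\]
and also $\|\nabla v_0\|\leq C\alpha\vr$, $|v_0|\leq C\alpha\vr^2$ on $10\B$.
Let $v$ be the product of $v_0$ with a standard smooth cutoff that equals~$1$ on
$5\B$ and is supported in $10\B$. Then $v$ obeys the same three upper bounds,
and $|\tr(a\nabla^2v)-\mathbf 1_F|\leq C\alpha\mathbf 1_{10\B}$ a.e.
Testing~\eqref{eq_pde} against~$v$ gives
\[
 \int\mu\tr(a\nabla^2v)=-\int B\cdot\nabla v+\int M(R^{-2}v-\Delta v).
\]
Since $\vr\leq R$, we have $\|R^{-2}v-\Delta v\|_p\leq C\alpha\vr^{2/p}$, and
\eqref{eq_disc} follows from H\"older's inequality.

Now, the set $E\cap\{\mu\leq t\}$ contributes at most $\eps tR^2$ to
$\int_E\mu$. Each point of $\{\mu>t\}$ is the centre of a largest disc on which
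the average of~$\mu$ equals~$t$, and the radius of this disc is at most~$R$. By
Vitali's covering lemma, we can select among these discs disjoint ones~$\B_i$,
of radii~$\vr_i$, so that the discs $5\B_i$ cover $\{\mu>t\}$. By maximality
and disjointness,
\[
 \int_{\B_i}\mu=\pi t\vr_i^2,\qquad\int_{10\B_i}\mu\leq100\pi t\vr_i^2,\qquad
 \sum_i\vr_i^2\leq R^2.
\]
Split $E\cap\{\mu>t\}$ into disjoint sets $F_i\subset5\B_i$, and
apply~\eqref{eq_disc} to each of them. By H\"older's inequality, the first terms
add up to at most
\[
 Ct\sum_i\area(F_i)^{1/p}\vr_i^{2/q}\leq Ct(\eps R^2)^{1/p}R^{2/q}
 \leq C\eps^{1/4}tR^2.
\]
In the other terms we only use that $\alpha\leq C$.

For the second terms, note that $x\in10\B_i$ implies
\[
 \pi t\vr_i^2=\int_{\B_i}\mu\leq2\vr_i\Big(G(x_1)+\frac{11t\vr_i}{20}\Big),
\]
so $\vr_i\leq G(x_1)/t$. By disjointness, for each $s>0$ there are at most
$22^2$ indices~$i$ with $x\in10\B_i$ and $\vr_i\in(s/2,s]$. Hence
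$\sum_i\vr_i\mathbf 1_{10\B_i}(x)\leq CG(x_1)/t$, as required.

For the third terms, let $M^*$ be the $q$th root of the uncentred
Hardy--Littlewood maximal function of $|M|^q$. As $2/q>1$, the maximal
theorem~\cite{Stein} gives $\|M^*\|_2\leq C\|M\|_2$. Therefore
\[
 \sum_i\vr_i^{2/p}\|M\|_{L^q(10\B_i)}\leq C\sum_i\int_{\B_i}M^*\leq CR\|M\|_2,
\]
and the lemma is proved.
\qed

We shall smooth the trajectory with the probability density
\[
 \phi(x)=\frac1{\pi^2\cosh x_1\cosh x_2}.
\]
It is a Schwartz function, and
\begin{equation}
\label{eq_phi}
 e^{-2K}\phi(x)\leq\phi(x+y)\leq e^{2K}\phi(x)\qquad\text{for }\|y\|\leq K.
\end{equation}
For $R\geq1$, let $\Gamma=(R^{-2}-\Delta)^{-1}\phi$ be the Schwartz function with
Fourier transform $\hat\phi(\omega)/(R^{-2}+\|\omega\|^2)$. By Plancherel's
theorem,
\begin{equation}
\label{eq_Gamma}
 \|\Gamma\|_2\leq CR,\qquad\|\nabla\Gamma\|_2^2\leq C\ln(2R).
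\end{equation}
Write $\phi_j=\phi(\cdot-X_j)$ and $\Gamma_j=\Gamma(\cdot-X_j)$, and define the
random functions
\[
 \eta_j=\Gamma_{j+1}-\IE(\Gamma_{j+1}\mid\F_j),\qquad
 \mathcal N=\sum_{j<n}\eta_j.
\]
We estimate $\mathcal N$ by the method of mixtures for self-normalized
martingales \cite{PKL,APS}, applied to an exponential supermartingale of the
type used in~\cite{Delyon}.

\begin{lmm}
\label{l_noise}
For all $n\geq1$ and $R\geq1$,
\[
 \IE\exp\Big(\frac{c\|\mathcal N\|_2^2}{n+R\Lambda^*_{0,n}}\Big)\leq(2R)^C.
\]
\end{lmm}

\pf{Proof} Let $(\cdot,\cdot)$ be the scalar product of real $L^2(\R^2)$, and
consider the random quadratic form
\[
 Q(f)=\sum_{j<n}\Big((f,\eta_j)^2+\IE\big((f,\eta_j)^2\mid\F_j\big)\Big).
\]
The elementary inequality $e^{x-x^2/2}\leq1+x+x^2/2$, applied to each
$(f,\eta_j)$, shows that for deterministic~$f$
\begin{equation}
\label{eq_super}
 \IE\exp\big((f,\mathcal N)-\tfrac12Q(f)\big)\leq1.
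\end{equation}
Since $\|\eta_j\|_2\leq2K\|\nabla\Gamma\|_2$, the trace of $Q$ is at most
$Cn\ln(2R)$. We claim that also
\begin{equation}
\label{eq_op}
 Q(f)\leq CR\Lambda^*_{0,n}\|f\|_2^2.
\end{equation}
Indeed, put $F(y)=(f,\Gamma(\cdot-y))$. Then
$|(f,\eta_j)|\leq2K\sup_{\|y-X_j\|\leq K}\|\nabla F(y)\|$. Let $H$ be either of
the first partial derivatives of~$F$. It is smooth and vanishes at infinity,
and by Plancherel's theorem
\[
 \|H\|_2\leq R\|f\|_2,\qquad\|\nabla H\|_2+\|\nabla^2H\|_2\leq C\|f\|_2.
\]
Apply the fundamental theorem of calculus in each variable on the strips
$[i,i+1]\times\R$, and then the Cauchy--Schwarz inequality. This gives
\[
 \sum_{i\in\Z}\sup_{[i,i+1]\times\R}H^2
 \leq\int_{\R^2}\big(|\partial_2(H^2)|+|\partial_1\partial_2(H^2)|\big)
 \leq CR\|f\|_2^2.
\]
Each strip is within distance $K$ of $X_j$ for at most $C\Lambda^*_{0,n}$
indices $j<n$, and \eqref{eq_op} follows.

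Fix a finite-dimensional subspace of $L^2$. In an orthonormal basis of it, let
$V$ be the matrix of~$Q$, and let $\mathcal N'$ be the projection
of~$\mathcal N$. Integrating~\eqref{eq_super} with respect to the centred
Gaussian law with covariance $n^{-1}I$ on this subspace, we get
\[
 \IE\Big[\det(I+V/n)^{-1/2}
 \exp\big(\tfrac12\mathcal N'\cdot(nI+V)^{-1}\mathcal N'\big)\Big]\leq1.
\]
Here $\det(I+V/n)\leq e^{\tr V/n}\leq(2R)^C$, and $V\leq CR\Lambda^*_{0,n}I$
by~\eqref{eq_op}. This proves the lemma with $\mathcal N'$ in place
of~$\mathcal N$. It remains to let the subspaces increase to a dense one and to
use monotone convergence.
\qed

\pf{Proof of Theorem~\ref{t_cells}} We may assume that $k\geq1$, since
otherwise the event is empty. We may also assume that $un/k$ exceeds any given
constant, since otherwise the bound is trivial for large~$C$. Let
$\eps\in(0,1]$ be a constant to be chosen below, and put
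\[
 R=\sqrt{k/\eps},\qquad t=K^2n/R^2.
\]
The constant $c_0$ is chosen after~$\eps$. Define
\begin{align*}
 A(x)&=\sum_{j<n}\IE\Big(\xi_j\xi_j^{\top}\int_0^1(1-s)\phi(x-X_j-s\xi_j)\,ds
 \Bigm|\F_j\Big),\\
 B&=\sum_{j<n}D_j\phi_j,\\
 M&=\sum_{j<n}\big(\IE(\Gamma_{j+1}\mid\F_j)-\Gamma_j\big)
 =\Gamma_n-\Gamma_0-\mathcal N.
\end{align*}
By Taylor's formula with integral remainder,
\[
 (R^{-2}-\Delta)M=\sum_{j<n}\big(\IE(\phi_{j+1}\mid\F_j)-\phi_j\big)
 =-\dv B+\sum_{i,i'}\partial_i\partial_{i'}A_{ii'},
\]
so \eqref{eq_pde} holds for almost every trajectory.

Let us check the other hypotheses of Lemma~\ref{l_pde}. By~\eqref{eq_ell}
and~\eqref{eq_phi}, both eigenvalues of $A(x)$ lie between
$c\sum_{j<n}\phi_j(x)$ and $C\sum_{j<n}\phi_j(x)$. Hence $A\geq\kappa\mu I$ with
$\kappa=\kappa(K,r,h)$. Also, $\int\mu\leq K^2n/2\leq\pi tR^2$. With $g$ from
Lemma~\ref{l_drift},
\[
 \int\mu(z,y)\,dy\leq C\sum_{i\in\Z}e^{-|i|}\Lambda_{0,n}(z+i)
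 \leq C_1(g(z)+1)=:G(z).
\]
The function $G$ is $C_1$-Lipschitz, and $t\geq\eps/c_0\geq20C_1$ if $c_0$ is
small. So the lemma applies.

Write $\Sigma=\sum_{j<n}\delta_jg(Z_j)$. Condition~(c) says that
$\|D_j\|\leq\delta_j/u$, and therefore
\[
 \int\|B(x)\|G(x_1)\,dx\leq\frac Cu\sum_{j<n}\delta_j(g(Z_j)+1)
 \leq\frac Cu(\Sigma+n).
\]
On $\mathcal G_{n,k}$ there is a union $E$ of cells, of area at most
$k=\eps R^2$, which contains $X_j$ for at least $n/2$ indices $j<n$. For each
such~$j$ we have $\int_E\phi_j\geq c$, so $\int_E\mu\geq cn$. Thus, by
Lemma~\ref{l_pde} and~\eqref{eq_Gamma}, on $\mathcal G_{n,k}$
\[
 n\leq C_2\Big(\eps^{1/4}n+\frac{R^2}u+\frac{R^2}{un}\Sigma
 +R\|\mathcal N\|_2\Big),
\]
where $C_2$ does not depend on~$\eps$. Fix $\eps$ so that
$C_2\eps^{1/4}\leq\frac14$. Since $un/k$ is large, $C_2R^2/u\leq n/4$. We
conclude that
\[
 \mathcal G_{n,k}\subset\{\Sigma\geq cun^2/k\}\cup
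 \{\|\mathcal N\|_2^2\geq cn^2/k\}.
\]
By Lemma~\ref{l_drift}, the first event on the right has probability at most
$Ce^{-cun/k}$. By Lemmas~\ref{l_noise} and~\ref{l_w}, the probability of the
second is at most
\[
 \IP[\Lambda^*_{0,n}>n/R]+(2R)^Ce^{-cn/k}\leq\big(C+(2R)^C\big)e^{-cn/k}.
\]
For small $c_0$ we have $R\leq\sqrt n$, and since $n/k\geq c_0^{-1}\ln n$, the
factor $(2R)^C$ is absorbed by half of the exponent. This proves the theorem.
\qed

\section{Proofs of Theorems~\ref{t_range} and~\ref{t_local}}
\label{s_main}

\pf{Proof of Theorem~\ref{t_range}} We have
$\{|\RR_n|\leq m\}\subset\mathcal G_{n,m}$, so for $d=2$ the
bound~\eqref{eq_range} follows from Theorem~\ref{t_cells}.

Let $d\geq3$. The additional logarithms come from uniform ellipticity: a
process that often returns above the same cell has to make excursions of
logarithmic length in the other $d-2$ directions.

Suppose that $2\leq m\leq c_*n(\ln\ln n)^{d-2}/\ln n$, where $c_*\leq1$ is small
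(in particular, $m\leq n/2$), and put $\theta=m\wedge\frac nm$. Enlarging~$C$,
we may assume that $n$ is large, and then $n/m\geq\sqrt{\ln n}$. Let $\theta_0$
be a large constant. If $\theta<\theta_0$, then $m<\theta_0$, and
\eqref{eq_range} again follows from Theorem~\ref{t_cells} with $k=m$. So assume
that $\theta\geq\theta_0$, and put
\[
 K_1=\frac{K^2}r,\qquad C_1=\Big\lceil\frac{6K_1\sqrt d}r\Big\rceil,\qquad
 J=\Big\lfloor\frac{\ln\theta}{4C_1\ln(1/h)}\Big\rfloor,\qquad T=C_1J.
\]
Then $J\geq c\ln\theta$ and $h^T\geq\theta^{-1/4}$.

Call a time $s$ \emph{saturated} if the cylinder
$\{x:\|\Proj(x-X_s)\|\leq K_1\}$ contains at least $J^{d-2}$ sites of~$\RR_s$.
Consider the cells that contain $\Proj X_s$ for some saturated $s<n$. For each
of them, at least $J^{d-2}$ sites of $\RR_n$ project to within distance~$K_1$ of
the cell, and a given site does so for at most $C_2$ cells. Hence, on
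$\{|\RR_n|\leq m\}$, there are at most
\[
 k=C_2m/J^{d-2}
\]
such cells. We have $k\leq c_0n/\ln n$. For $m\leq\sqrt n$ this holds because
$n$ is large. For $m>\sqrt n$ we have $J\geq c\ln\ln n$, so it holds if $c_*$ is
small. By Theorem~\ref{t_cells}, the probability that $|\RR_n|\leq m$ and at
least $n/2$ of the times $s<n$ are saturated is at most $Ce^{-cun/k}$. This is a
bound of the form~\eqref{eq_range}.

We claim that, if $s$ is not saturated, then with conditional probability at
least~$h^T$ a new site is visited during $(s,s+T]$. Indeed, the closed balls of
radius~$K_1$ with centres $X_s+3K_1v$, $v\in\{0\}^2\times\{1,\ldots,J\}^{d-2}$,
are disjoint and lie in the cylinder. So one of them, with centre~$y$ say,
misses~$\RR_s$. If $\vr=\|y-X_j\|>K_1$, then by~\eqref{eq_ell}, with conditional
probability at least~$h$,
\[
 \|y-X_{j+1}\|^2\leq\vr^2-2r\vr+K^2\leq(\vr-r/2)^2.
\]
As $\|y-X_s\|\leq3K_1J\sqrt d\leq Tr/2$, at most $T$ such steps bring the process
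into the ball. This proves the claim.

Let $s_1$ be the first unsaturated time, and $s_{i+1}$ the first unsaturated
time not earlier than $s_i+T$. Say that trial~$i$ succeeds if $s_i=\infty$ or a
new site is visited during $(s_i,s_i+T]$. Put $l=\lfloor n/(2T)\rfloor$. By the
claim, the number of successes in the first~$l$ trials stochastically dominates
a binomial variable with parameters $l$ and~$h^T$. Since $n\geq m\theta\geq
\theta^2$ and $\theta_0$ is large,
\[
 lh^T\geq n\theta^{-1/2}\geq2m.
\]
If more than $n/2$ of the times $s<n$ are unsaturated, then $s_{l+1}<n$. If,
in addition, $|\RR_n|\leq m$, then at most~$m$ of the first~$l$ trials succeed.
By Chernoff's bound and the inequality $\theta\leq m$, this has probability at
most
\[
 \exp\big(-n\theta^{-1/2}/8\big)\leq\exp\Big(-\frac n{8m}\,\theta^{1/2}\Big).
\]
As $\theta^{1/2}\geq c\ln^{d-2}\theta$, we obtain~\eqref{eq_range}.

Finally, for any $d\geq2$ and the largest admissible~$m$, the right-hand side
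of~\eqref{eq_range} is $n^{-u+o(1)}$. The Borel--Cantelli lemma along the powers
of~$2$, together with the monotonicity of $|\RR_n|$, gives~\eqref{eq_liminf}.
\qed

\pf{Proof of Theorem~\ref{t_local}} Projecting and translating, we may assume
that $d=2$ and $x=0$. As in~\cite{MPRV,MP}, it is enough to bound from below the
probability of not returning for $n$ steps. Put
$\langle y\rangle=(1+\|y\|^2)^{1/2}$ and, for $0\leq\beta\leq u/4$,
\[
 f_0(y)=y_1+\frac u2\big(\langle y\rangle-1\big),\qquad
 f_\beta(y)=f_0(y)\langle y\rangle^{-\beta}.
\]
Since $|f_0(y)|\leq2\langle y\rangle$, we have
$\|\langle y\rangle^\beta\nabla f_\beta(y)-\e_1\|\leq\frac u2+2\beta\leq u$.
Hence $\|\nabla f_\beta\|\leq2$, and $\nabla f_\beta(X_j)\cdot D_j\geq0$ by~(c).
Differentiating once more, we get for every $\xi\in\R^2$
\[
 \xi\cdot\nabla^2f_\beta(y)\xi\geq
 \frac u2\,\frac{\|\xi\|^2+(\xi\cdot y^\bot)^2}{\langle y\rangle^{3+\beta}}
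 -\frac{C\beta\|\xi\|^2}{\langle y\rangle^{1+\beta}},
\]
where $y^\bot=(-y_2,y_1)$. For $y=X_j+s\xi_j$ with $s\in[0,1]$, we have
$\xi_j\cdot y^\bot=\xi_j\cdot X_j^\bot$, and $\langle y\rangle$ is comparable to
$\langle X_j\rangle$. So Taylor's formula and~\eqref{eq_ell} give
\[
 \IE\big(f_\beta(X_{j+1})-f_\beta(X_j)\mid\F_j\big)
 \geq(cu-C\beta)\langle X_j\rangle^{-1-\beta}.
\]
Fix $\beta=c_1u$ with $c_1$ so small that the right-hand side is nonnegative.
Put $\gamma=(1-\beta)/2$ and $a=16Kn^\gamma$.

Suppose that $X_0=0$. Then both $f_\beta(X)$ and $f_0(X)$ are submartingales
that start from~$0$ and have jumps bounded by~$2K$. Let
\[
 \sigma=n\wedge\min\{j\geq1:f_\beta(X_j)\notin(0,a)\}.
\]
With probability at least~$h$ we have $X_1\cdot\e_1\geq r$, and then
$f_\beta(X_1)\geq r/(2K)$. Optional stopping on this event yields
\[
 \frac{hr}{2K}\leq(a+2K)\,\IP[f_\beta(X_\sigma)>0].
\]
On $\{f_\beta(X_\sigma)>0\}$ the process avoids~$0$ during $[1,\sigma]$. If,
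moreover, $\sigma<n$, then
$a\leq f_\beta(X_\sigma)\leq2f_0(X_\sigma)^{1-\beta}$, and so
$f_0(X_\sigma)\geq8K\sqrt n$. By Doob's inequality for the martingale part of
$f_0(X)$, with conditional probability at least~$\frac12$ the process $f_0(X)$
then stays positive for $n$ more steps. Consequently
\[
 \IP[X_1\neq0,\ldots,X_n\neq0]\geq cn^{-\gamma}.
\]
For an arbitrary starting point, apply this at the successive visits to~$0$. We
get $\IP[L_n(0)>k]\leq(1-cn^{-\gamma})^k$ for all integers $k\geq0$, which
implies~\eqref{eq_local}.
\qed

\section{Final remarks and open problems}
\label{s_final}

We now show that the results cannot be improved. The examples are Markov chains
on~$\Z^d$ started at the origin. At each step every coordinate changes
by~$\pm1$, independently of the others given the present position, and with
drift at most~$\frac12$ in absolute value. Such a chain is determined by its
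drift, and it satisfies (a) and~(b) with $K=\sqrt d$, $r=\frac12$, $h=5^{-d}$.

Say that a coordinate is \emph{confined at level}~$b$ if it has drift~$\frac12$
towards~$0$ when its absolute value exceeds~$b$, and no drift otherwise. By the
gambler's ruin formula, an excursion of its absolute value above~$b$ exceeds
$b+H$ with probability at most~$3^{-H}$. If $b=0$, reversibility shows that, at
any given time, the coordinate equals~$y$ with probability at most
$2\cdot3^{-|y|}$. A confined coordinate appears already in Example~1.3
of~\cite{MP}.

\begin{example}
\label{ex_slab}
Let the first two coordinates have no drift, and let the others be confined at
level~$0$. Then (c) holds for every~$u$. For $n\geq3$ and $2\leq m\leq n/2$,
\[
 \IE|\RR_n|\leq C\,\frac{n(\ln\ln n)^{d-2}}{\ln n},\qquad
 \IP[|\RR_n|\leq m]\geq
 \exp\Big(-C\,\frac nm\ln^{d-2}\Big(m\wedge\frac nm\Big)\Big).
\]
\end{example}

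To see this, let $O_H$ be the number of times $j\leq n$ at which some confined
coordinate exceeds~$H$ in absolute value. It is independent of $\Proj X$, and
\begin{equation}
\label{eq_slab}
 \IE O_H\leq Cn3^{-H},\qquad|\RR_n|\leq(2H+1)^{d-2}|\Proj\RR_n|+O_H.
\end{equation}
Up to rotation and scaling, $\Proj X$ is a planar simple random walk, so
$\IE|\Proj\RR_n|\leq Cn/\ln n$ by~\cite{DE}. The choice $H=\lceil\ln\ln n\rceil$
gives the first bound.

For the second, let $\theta=m\wedge\frac nm\geq2$ and
$H=\lceil C_1\ln\theta\rceil$, with $C_1$ large. If $\theta=n/m$, then
$\IP[O_H\leq m/2]\geq\frac12$ by Markov's inequality. If $\theta=m$, then,
considering the first $n$ excursions of each confined coordinate, we get
$\IP[O_H=0]\geq(1-1/m)^{(d-2)n}$. In both cases
$\IP[O_H\leq m/2]\geq e^{-Cn/m}$. If $m$ exceeds a suitable constant, there is
an integer $b\geq1$ with
\[
 cm\leq(2b+1)^2(2H+1)^{d-2}\leq m/2.
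\]
A simple random walk on~$\Z$ stays in $[-b,b]$ for $n$ steps with probability
at least $\cos^n\frac\pi{2b+2}\geq e^{-Cn/b^2}$, so the bound follows
from~\eqref{eq_slab}. For bounded~$m$, it is enough to note that the chain
alternates between two sites with probability at least $4^{-dn}$.

\begin{example}
\label{ex_strip}
Let $n^{-1/3}\leq u\leq\frac12$ and $b=\lceil u\sqrt n\rceil$. Confine the
second coordinate at level~$b$, and the coordinates $3,\ldots,d$ at level~$0$.
Let the first coordinate have drift~$u$ when $|x_2|>b$, and no drift otherwise.
Then (c) holds, and
\[
 \IP\big[|\RR_n|\leq Cun\ln^{d-2}n\big]\geq\tfrac12.
\]
\end{example}

Condition~(c) holds because $u^2+\frac14\leq1$. Let $O$ be the number of times
$j<n$ with $|X_j\cdot\e_2|>b$. Then $0\leq\IE(X_n\cdot\e_2)^2\leq n-b\,\IE O$.
So the total drift of the first coordinate has mean at most $un/b\leq\sqrt n$,
and $\IE\max_{j\leq n}|X_j\cdot\e_1|\leq3\sqrt n$. By this and the excursion
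bound, with probability at least~$\frac12$ the trajectory lies in a box with
sides $C\sqrt n$, $C(b+\ln n)$, and $C\ln n$ in the other directions. This
proves the claim.

Take $n=\lceil u^{-3}\rceil$ and $m=Cun\ln^{d-2}n$, and let $u\to0$. Then $m$ is
admissible in Theorem~\ref{t_range}, and $\frac nm\ln^{d-2}(m\wedge\frac nm)$
has order~$1/u$. Hence the factor~$u$ in~\eqref{eq_range} has the right order.
For $d=2$, Theorem~\ref{t_range} and the two examples show that the smallest
possible median of $|\RR_n|$ has order $n\,(u\wedge\frac1{\ln n})$, uniformly in
$u\in[n^{-1/3},1]$.

\begin{example}
\label{ex_cone}
Let $d=2$ and $u<1$. Let the drift at $x\neq0$ be $-x/(2\|x\|)$ if
$-x_1\geq u\|x\|$, and let it vanish at all other sites. Then (c) holds, and
the exponent $\frac12-cu$ in~\eqref{eq_local} cannot be replaced by any number
smaller than
\[
 \frac\pi{4\arccos(-u)}\geq\frac12-\frac u2.
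\]
\end{example}

Put $\vartheta_0=\arccos(-u)$, and take $0<\alpha<\alpha'<\pi/(2\vartheta_0)$;
constants may now depend on these numbers. In polar coordinates, let
$f=\vr^\alpha\Phi(\vartheta)$, where $\Phi$ is smooth and positive on the circle
and equals $\cos\alpha'\vartheta$ for $|\vartheta|\leq\vartheta_0$. Where there
is no drift, the mean increment of $f(X)$ is
\[
 \tfrac12(\alpha^2-\alpha'^2)\vr^{\alpha-2}\Phi+O(\vr^{\alpha-3}),
\]
and elsewhere it is $-\frac\alpha2\vr^{\alpha-1}\Phi+O(\vr^{\alpha-2})$. So it is
negative outside a finite set~$F$, and
$\IE f(X_j)\leq C\sum_{x\in F}\IE L_n(x)$ for $j\leq n$. On the other hand,
by~\eqref{eq_Ew}, for small~$\eps$ and large~$n$ the mean number of times $j<n$
with $|X_j\cdot\e_1|\leq\eps\sqrt n$ is at most~$n/2$. Hence
$\IE f(X_j)\geq cn^{\alpha/2}$ for some $j<n$. It follows that
$\max_{x\in F}\IE L_n(x)\geq cn^{\alpha/2}$, which proves the claim.

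\medskip
We end with two questions. First, Lemma~\ref{l_pde} is specific to the plane.
If (c) holds with a subspace~$\LL$ of dimension $k\geq3$, one expects the range
to be linear, with $n/m^{2/k}$ taking the place of $n/m$ in~\eqref{eq_range}.
What is the optimal bound in that case, including its dependence on~$u$?
Second, we used the boundedness of the jumps throughout. Does
\eqref{eq_liminf} remain true if one assumes only that the conditional moments
of order $2+\eps$ of the jumps are uniformly bounded?

\begin{thebibliography}{99}

\bibitem{APS} Y.~Abbasi-Yadkori, D.~P\'al, C.~Szepesv\'ari (2011)
Improved algorithms for linear stochastic bandits.
\textit{Advances in Neural Information Processing Systems} \textbf{24}.

\bibitem{AHR} O.~Angel, M.~Holmes, A.~Ram\'\i rez (2021)
Balanced excited random walk in two dimensions. arXiv:2110.15889.

\bibitem{AIM} K.~Astala, T.~Iwaniec, G.~Martin (2009)
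\textit{Elliptic Partial Differential Equations and Quasiconformal Mappings in
the Plane.} Princeton University Press.

\bibitem{BY} M.T.~Barlow, M.~Yor (1982)
Semimartingale inequalities via the Garsia--Rodemich--Rumsey lemma, and
applications to local times. \textit{J. Funct. Anal.} \textbf{49}, 198--229.

\bibitem{Bass} R.F.~Bass (1987)
$L_p$ inequalities for functionals of Brownian motion.
\textit{S\'eminaire de Probabilit\'es XXI}, Lecture Notes in Math.\
\textbf{1247}, Springer.

\bibitem{BW} I.~Benjamini, D.B.~Wilson (2003)
Excited random walk. \textit{Electron. Commun. Probab.} \textbf{8}, 86--92.

\bibitem{BP} A.~Bou-Rabee, Y.~Peres (2026)
Once-reinforced random walk on $\Z^d$ has range exponent at least $d/(d+1)$.
arXiv:2610.00090.

\bibitem{PKL} V.H.~de la Pe\~na, M.J.~Klass, T.L.~Lai (2004)
Self-normalized processes: exponential inequalities, moment bounds and iterated
logarithm laws. \textit{Ann. Probab.} \textbf{32}, 1902--1933.

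\bibitem{Delyon} B.~Delyon (2009)
Exponential inequalities for sums of weakly dependent variables.
\textit{Electron. J. Probab.} \textbf{14}, 752--779.

\bibitem{DV} M.D.~Donsker, S.R.S.~Varadhan (1979)
On the number of distinct sites visited by a random walk.
\textit{Comm. Pure Appl. Math.} \textbf{32}, 721--747.

\bibitem{DE} A.~Dvoretzky, P.~Erd\H os (1951)
Some problems on random walk in space.
\textit{Proc. Second Berkeley Symp. Math. Statist. Probab.}, 353--367.

\bibitem{FS} E.B.~Fabes, D.W.~Stroock (1984)
The $L^p$-integrability of Green's functions and fundamental solutions for
elliptic and parabolic equations. \textit{Duke Math. J.} \textbf{51},
997--1016.

\bibitem{Ledoux} M.~Ledoux (2003)
On improved Sobolev embedding theorems.
\textit{Math. Res. Lett.} \textbf{10}, 659--669.

\bibitem{LV} J.~Liu, Q.~Vogel (2019)
Large deviations of the range of the planar random walk on the scale of the
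mean. arXiv:1903.07212.

\bibitem{MP} M.~Menshikov, S.~Popov (2012)
On range and local time of many-dimensional submartingales. arXiv:1201.6089.

\bibitem{MPRV} M.~Menshikov, S.~Popov, A.F.~Ram\'\i rez, M.~Vachkovskaia (2012)
On a general many-dimensional excited random walk.
\textit{Ann. Probab.} \textbf{40}, 2106--2130.

\bibitem{Qin} S.~Qin (2026)
Recurrence and range of the balanced excited random walk $M(2,1,2)$.
arXiv:2609.30045.

\bibitem{Stein} E.M.~Stein (1970)
\textit{Singular Integrals and Differentiability Properties of Functions.}
Princeton University Press.

\end{thebibliography}

\end{document}
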